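\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Gb}{\mathcal{G}_\beta}
\newcommand{\Gfb}{\mathcal{G}_{\beta\mathfrak{fb}}}
\newcommand{\sz}[1]{\lVert #1\rVert}
\newcommand{\imp}{\Rightarrow}
\newcommand{\can}{\mathrel{\triangleright}}
\newcommand{\apart}{\mathrel{\#}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Taut}{\mathit{Taut}}
\newcommand{\true}{\mathsf{T}}
\newcommand{\false}{\mathsf{F}}

\title{Cut-Simulation by a Single Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benzm\"uller, Brown and Kohlhase showed that Leibniz equations and the
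usual axioms of classical type theory simulate cut. We prove their
cut-simulation theorem by one short induction, with no intermediate
calculus and no preparatory lemma, and we read off their constants for
the axioms from one inequality. The bound improves as well: a derivation
with $d$ steps and $n$ cuts of a $k$-cut-strong sequent yields a cut-free
one with at most $d+\min\{n(k-1),\,2n+k+3\}$ steps, in place of $d+nk$.
As an application we give a short proof of Henkin completeness for their
calculus with built-in extensionality.
\end{abstract}

\section{Introduction}

What is gained by removing cut from a calculus for higher-order logic? If
the problem at hand contains the wrong assumption, almost nothing. The
assumption $\forall P.\,PM\imp PN$, which says that $M$ equals $N$, has
the instance $C\imp C$ for every sentence $C$, and using that instance
amounts to a cut on $C$.

Benzm\"uller, Brown and Kohlhase~\cite{BBK09} call an assumption
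\emph{$k$-cut-strong} if it can replace any cut at a price of $k$ steps.
Their main result has two parts.
\begin{enumerate}
\item[(I)] In the presence of a $k$-cut-strong assumption, a derivation
with $d$ steps and $n$ cuts can be replaced by a cut-free derivation with
at most $d+nk$ steps \cite[Corollary~4.9]{BBK09}.
\item[(II)] Leibniz equations, an instance of comprehension, and the
axioms of extensionality, induction, choice and description are
cut-strong, with the constants shown in Figure~\ref{fig:axioms}.
\end{enumerate}

The proof of (I) in~\cite{BBK09} translates the derivation into an
intermediate calculus with a guarded cut rule, and then removes the
guarded cuts. Each stage is an induction. The first stage needs weakening
and renaming of parameters; these are sketched there, and worked out for
the cut-free calculus by a third induction, over arbitrary renamings, in
the appendix. For (II) the axioms are taken one at a time, and for four of
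them only the decisive instantiation is recorded. We know of no later
simplification; Brown and Smolka~\cite{BS10} recall the case of Leibniz
equality in the form given above.

Our proof rests on the fact that cut-strength is an inequality between
minimal derivation sizes, and is therefore invariant under permutations of
parameters. So we may carry an \emph{arbitrary} cut-strong context through
the derivation. If the context clashes with an eigenparameter, we exchange
it for a permuted copy, and the derivation itself is never renamed. One
induction then gives both (I) and weakening. It also shows that the given
cut-strong assumption need only be used once, so that $k$ enters the bound
additively. For (II), all but two of the axioms are implications under a
quantifier prefix, and a single inequality covers them.

Several ingredients are not ours. The instantiations for (II) are, up to
small changes, those of~\cite{BBK09}. Swapping names instead of renaming
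them is the method of nominal logic~\cite{Pitts03}, and is a known way to
prove weakening~\cite{UBN07}. Formulae that absorb cuts already occur in
Girard's work on Takeuti's conjecture~\cite{Girard76}, and collecting all
cuts into one cut on a tautology is a familiar device in first-order proof
theory (cf.~\cite{BL00}).

Sections~\ref{sec:hol} and~\ref{sec:seq} fix the language and the
calculus. Section~\ref{sec:sim} proves (I) and Section~\ref{sec:axioms}
proves (II); neither uses any cited result. Section~\ref{sec:henkin},
which is not needed for (I) and (II), applies them to the completeness
theorem for which~\cite{BBK09} relies on the report~\cite{BBK04}.

\section{Higher-Order Logic}\label{sec:hol}

We use Church's simply typed $\lambda$-terms over the base types $o$ and
$\iota$. The logical constants are $\neg$, $\lor$ and $\Pi^\alpha$ for
each type $\alpha$. The other constants are called \emph{parameters};
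every type has $\kappa$ of them, for a fixed infinite cardinal $\kappa$.
Terms are identified with their $\beta$-normal forms, up to the names of
bound variables. A \emph{sentence} is a closed term of type $o$. It is
\emph{atomic} if its head is a parameter. We abbreviate
\begin{align*}
A\imp B&:=\neg A\lor B, & \forall X.A&:=\Pi(\lambda X.A),\\
A\land B&:=\neg(\neg A\lor\neg B), & \exists X.A&:=\neg\forall X.\neg A,\\
A\Leftrightarrow B&:=(A\imp B)\land(B\imp A), &
M\doteq N&:=\forall P.\,PM\imp PN.
\end{align*}
The last of these is the \emph{Leibniz equation} between two terms of the
same type.

\section{Sequent Calculi and Cut}\label{sec:seq}

A \emph{sequent} is a finite set of sentences, read as a disjunction, and
$\Delta*A$ stands for $\Delta\cup\{A\}$. The calculus $\Gb$
of~\cite{BBK09} has the rules
\[
\frac{}{\Delta*A*\neg A}\,(\mathit{init})\qquad
\frac{\Delta*A}{\Delta*\neg\neg A}\,(\neg)\qquad
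\frac{\Delta*\neg A\quad\Delta*\neg B}{\Delta*\neg(A\lor B)}\,(\lor_-)\qquad
\frac{\Delta*A*B}{\Delta*(A\lor B)}\,(\lor_+)
\]
\[
\frac{\Delta*\neg(GM)}{\Delta*\neg\Pi G}\,(\Pi_-)\qquad\qquad
\frac{\Delta*Gc}{\Delta*\Pi G}\,(\Pi_+).
\]
In $(\mathit{init})$ the sentence $A$ is atomic. In $(\Pi_-)$ the term $M$
is closed. In $(\Pi_+)$ the \emph{eigenparameter} $c$ is new, that is, it
does not occur in the conclusion. A \emph{cut} infers $\Delta$ from
$\Delta*C$ and $\Delta*\neg C$.

Derivations are trees, and every rule application counts as one step. We
write $\sz\Delta$ for the least number of steps in a cut-free derivation
of $\Delta$, with $\sz\Delta=\infty$ if there is none. Two facts are
visible from the rules.
\begin{enumerate}
\item[(R1)] An inference remains correct when a sequent $\Theta$ is added
to its premises and its conclusion, unless it has an eigenparameter that
occurs in $\Theta$.
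\item[(R2)] A type-preserving permutation $\pi$ of the parameters maps
inferences to inferences of the same rule. Hence
$\sz{\pi\Delta}=\sz\Delta$.
\end{enumerate}
Unfolding the abbreviations gives the derived rules of
Figure~\ref{fig:derived}.

\begin{figure}[ht]
\[
\begin{array}{llc|llc}
\text{conclusion}&\text{premises}&\text{steps}&
\text{conclusion}&\text{premises}&\text{steps}\\\hline
\forall X.F&[c/X]F&1&\neg\forall X.F&\neg[M/X]F&1\\
\exists X.F&[M/X]F&2&\neg\exists X.F&\neg[c/X]F&2\\
H\imp F&\neg H*F&1&\neg(H\imp F)&H\ \text{and}\ \neg F&2\\
H\land F&H\ \text{and}\ F&3&\neg(H\land F)&\neg H*\neg F&2
\end{array}
\]
\caption{Derived Rules (context omitted, $c$ new, $M$ closed)}
\label{fig:derived}
\end{figure}

\section{Cut-Simulation}\label{sec:sim}

\subsection{Cut-Strong Formulae and Sequents}

In our notation, Definitions~4.1 and~4.6 of~\cite{BBK09} read as follows.

\begin{defi}
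Let $k\geq1$. A sentence $A$ is \emph{$k$-cut-strong} if
\begin{equation}\label{eq:strong}
\sz{\Delta*\neg A}\leq\sz{\Delta*C}+\sz{\Delta*\neg C}+k
\end{equation}
for all sequents $\Delta$ and sentences $C$. A sequent is
\emph{$k$-cut-strong} if it contains $\neg A$ for some such $A$.
\end{defi}

By (R2), permuting parameters preserves $k$-cut-strength.

\begin{exa}\label{ex:basic}
The sentence $\Taut:=\forall P_o.\,P\imp P$ and all Leibniz equations
$M\doteq N$ are $3$-cut-strong. Instantiating $P$ by $C$, respectively
$\lambda X.C$, takes one step and leaves $\neg(C\imp C)$. Two more steps
lead to the premises $\Delta*C$ and $\Delta*\neg C$. Moreover,
$\Delta*\Taut$ and $\Delta*(M\doteq M)$ are derivable in three steps, by
$(\mathit{init})$, $(\lor_+)$ and $(\Pi_+)$.
\end{exa}

\subsection{The Cut-Simulation Theorem}

\begin{thm}\label{thm:main}
Let $\Gamma$ have a derivation with $d$ steps, $n$ of which are cuts. Let
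$\Theta$ be a sequent, and if $n>0$ assume that $\Theta$ is
$k$-cut-strong. Then
\[
\sz{\Gamma\cup\Theta}\leq d+n(k-1).
\]
\end{thm}

\begin{proof}
We use induction on the derivation, for all $\Theta$ at once.

Suppose the last step is a cut on $C$. There is a $k$-cut-strong $A$ with
$\neg A\in\Theta$. Apply~\eqref{eq:strong} with
$\Delta=\Gamma\cup\Theta$, so that $\Delta*\neg A=\Delta$, and then apply
the induction hypothesis to both premises:
\[
\sz{\Delta}\leq\sz{\Delta*C}+\sz{\Delta*\neg C}+k
\leq(d-1)+(n-1)(k-1)+k=d+n(k-1).
\]

Suppose the last step is not a cut. We may assume that its eigenparameter
$c$, if it has one, does not occur in $\Theta$. Otherwise let $\pi$ swap
$c$ with a parameter of the same type that does not occur in
$\Gamma\cup\Theta$, and replace $\Theta$ by $\pi\Theta$. This preserves
the hypothesis on $\Theta$. It also preserves $\sz{\Gamma\cup\Theta}$,
by (R2) and because $\pi\Gamma=\Gamma$. Now (R1) lets us add $\Theta$ to
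the last step, and the induction hypothesis for its premises, if any,
gives $\sz{\Gamma\cup\Theta}\leq1+(d-1)+n(k-1)$.
\end{proof}

The case $n=0$ is weakening: $\sz{\Gamma\cup\Theta}\leq\sz\Gamma$. The
case $\Theta=\Gamma$ is (I), and is the first bound in the next corollary.

\begin{cor}\label{cor:main}
If a $k$-cut-strong sequent $\Delta$ has a derivation with $d$ steps and
$n$ cuts, then
\[
\sz\Delta\leq d+n(k-1)\qquad\text{and}\qquad\sz\Delta\leq d+2n+k+3.
\]
\end{cor}

\begin{proof}
For the second bound take $\Theta=\{\neg\Taut\}$, which gives
$\sz{\Delta*\neg\Taut}\leq d+2n$. Since $\sz{\Delta*\Taut}\leq3$, one
application of~\eqref{eq:strong} with $C=\Taut$ finishes the proof.
\end{proof}

The second bound needs no swapping at all, since $\Taut$ has no
parameters. Its proof just writes $\neg\Taut$ into every sequent, replaces
each cut by the three steps of Example~\ref{ex:basic}, and uses the
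cut-strong assumption once, at the root.

\section{The Prominent Axioms are Cut-Strong}\label{sec:axioms}

Figure~\ref{fig:axioms} lists the remaining sentences treated
in~\cite{BBK09}, with the constants given there. The types $\alpha,\beta$
are arbitrary, and $I$ has type $(\alpha\to o)\to\alpha$.

\begin{figure}[ht]
\[
\begin{array}{llr}
&&k\\\hline
\text{Andrews equality}&\forall Q.\,(\forall Z_\alpha.\,QZZ)\imp QMN&4\\
\text{choice}&\exists I.\forall Q.\,(\exists X_\alpha.\,QX)\imp Q(IQ)&7\\
\text{functional ext.}&\forall F_{\alpha\to\beta}.\forall G.\,
 (\forall X.\,FX\doteq GX)\imp F\doteq G&11\\
\text{Boolean ext.}&\forall A_o.\forall B_o.\,
 (A\Leftrightarrow B)\imp A\doteq B&14\\
\text{induction}&\forall P.\,
 \bigl(P0\land(\forall X_\iota.\,PX\imp P(sX))\bigr)\imp\forall X.\,PX&18\\
\text{description}&\exists I.\forall Q.\,
 \bigl(\exists Y_\alpha.\,QY\land(\forall Z.\,QZ\imp Y\doteq Z)\bigr)
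 \imp Q(IQ)&25\\\hline
\text{falsehood}&\forall P_o.\,P&3\\
\text{comprehension}&\exists P.\forall X_\iota.\,
 PX\Leftrightarrow X\doteq X&16
\end{array}
\]
\caption{Cut-Strong Sentences}\label{fig:axioms}
\end{figure}

\begin{thm}\label{thm:axioms}
Each sentence in Figure~\ref{fig:axioms} is $k$-cut-strong for the stated
$k$.
\end{thm}

\begin{proof}
Fix $\Delta$ and $C$, and put $x=\sz{\Delta*C}$ and
$y=\sz{\Delta*\neg C}$. Let $A$ be an implication preceded by $u$
universal and $e$ existential quantifiers. Remove the quantifiers from
left to right, substituting new parameters for the existential variables
and any closed terms for the universal ones. If the result is $H\imp F$,
then Figure~\ref{fig:derived} gives
\begin{equation}\label{eq:prefix}
\sz{\Delta*\neg A}\leq(u+2e+2)+\sz{\Delta*H}+\sz{\Delta*\neg F}.
\end{equation}
We choose the instance so that $F$ is $C$ or a (possibly quantified)
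Leibniz equation. The last column below bounds the three summands
of~\eqref{eq:prefix}; $a,f,i$ are parameters, and $i$ replaces $I$.
\[
\begin{array}{llll}
&\text{instance}&F&\text{bound}\\\hline
\text{Andrews equality}&Q:=\lambda X.\lambda Y.C&C&3+(x+1)+y\\
\text{choice}&Q:=\lambda X.C&C&5+(x+2)+y\\
\text{functional ext.}&\text{both variables}:=f&f\doteq f&4+4+(x+y+3)\\
\text{Boolean ext.}&\text{both variables}:=a&a\doteq a&4+7+(x+y+3)\\
\text{induction}&P:=\lambda X.\,X\doteq X&\forall X.\,X\doteq X&
 3+11+(x+y+4)\\
\text{description}&Q:=\lambda X.\,a\doteq X&
 a\doteq i(\lambda X.\,a\doteq X)&5+17+(x+y+3)
\end{array}
\]
Each row sums to $x+y+k$. The third summands come from
Example~\ref{ex:basic}. For the second summands, $H$ is $\forall Z.C$ or
$\exists X.C$ in the first two rows. In the other rows it is derivable
outright, by Figure~\ref{fig:derived} and three-step reflexivity:
\[
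\begin{array}{ll}
\forall X.\,fX\doteq fX&1+3=4,\\
(a\imp a)\land(a\imp a)&3+2+2=7,\\
0\doteq0\land(\forall X.\,X\doteq X\imp sX\doteq sX)&3+3+(1+1+3)=11,\\
\exists Y.\,a\doteq Y\land(\forall Z.\,a\doteq Z\imp Y\doteq Z)&
 2+3+3+(1+1+7)=17.
\end{array}
\]
In the last line we take $Y:=a$. The $7$ there counts a derivation of
$\neg(a\doteq z)*(a\doteq z)$: two steps reduce the positive equation to
$\neg pa*pz$, three steps apply the other equation to $p$, and two initial
sequents remain.

Two sentences are not implications. For $\forall P.P$, the instance $C$
gives the bound $y+1$. For comprehension, five steps lead to
$\Delta*\neg(pa\imp E)*\neg(E\imp pa)$, where $E$ is $a\doteq a$.
Splitting first $E\imp pa$ and then $pa\imp E$ takes four steps. This
leaves a sequent containing $E$, an initial sequent, and
$\Delta*\neg pa*\neg E$. By Example~\ref{ex:basic} and weakening, the
total is at most $5+4+3+1+(x+y+3)=x+y+16$.
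\end{proof}

This completes the proof of (I) and (II).

\section{An Application: Built-In Extensionality}\label{sec:henkin}

To avoid the extensionality axioms, \cite{BBK09} extends $\Gb$ to the
calculus $\Gfb$ by the rules
\[
\frac{\Delta*(\forall X.\,AX\doteq BX)}{\Delta*(A\doteq B)}\,(\mathfrak f)
\qquad
\frac{\Delta*\neg A*B\quad\Delta*\neg B*A}{\Delta*(A\doteq B)}\,(\mathfrak b)
\]
\[
\frac{\Delta*(A\doteq B)}{\Delta*\neg A*B}\,(\mathit{init}^{\doteq})
\qquad
\frac{\Delta*(A^1\doteq B^1)\ \cdots\ \Delta*(A^m\doteq B^m)}
{\Delta*(hA^1\cdots A^m\doteq hB^1\cdots B^m)}\,(\mathit{dec}).
\]
In $(\mathit{init}^{\doteq})$ both sentences are atomic. In
$(\mathit{dec})$ we have $m\geq1$, $h$ is a parameter, and the conclusion
is an equation at a base type. These rules satisfy (R1) and (R2), so
Section~\ref{sec:sim} applies to $\Gfb$ unchanged. From now on,
``derivable'' means cut-free derivable in $\Gfb$.

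A \emph{Henkin model} consists of nonempty sets $\D_\alpha$ and an
interpretation of the constants. Here $\D_o=\{\true,\false\}$, the members
of $\D_{\alpha\to\beta}$ are functions from $\D_\alpha$ to $\D_\beta$, and
the logical constants have their usual meaning. Every term $A$ must have a
denotation $\E_\varphi(A)$ under every assignment $\varphi$, and
$\D_{\alpha\to\alpha\to o}$ must contain the identity predicate. A sequent
is \emph{valid} if each Henkin model makes one of its members true.

\begin{thm}[{\cite[Theorem~6.3]{BBK09}}]\label{thm:henkin}
Every valid sequent is derivable, and cut is admissible in $\Gfb$.
\end{thm}

We use the possible values of Takahashi and Prawitz~\cite{Tak67,Pra68}, in
the form that Brown and Smolka~\cite{BS10} gave them for a calculus with
primitive equality. The construction is theirs, with two changes.
Lemma~\ref{lem:values} replaces their auxiliary compatibility relation and
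its two inductions on types. Cut-simulation does the work of their
confrontation rule; the last clause of the next lemma is the
``impredicativity gap'' of~\cite{BBK09}.

\begin{lem}\label{lem:max}
Every underivable sequent is contained in a set $S$ of sentences with the
following properties.
\begin{enumerate}
\item No finite subset of $S$ is derivable.
\item If $\Pi G\in S$, then $Gc\in S$ for some parameter $c$.
\item If $S$ contains the conclusion of an inference of $\Gfb$ other than
$(\Pi_+)$, then it contains one of the premises.
\item If $S$ contains a negated Leibniz equation, then it contains $C$ or
$\neg C$ for every sentence $C$.
\end{enumerate}
\end{lem}

\begin{proof}
The given sequent satisfies (1), by weakening. Run through the sentences
in order type $\kappa$ and add each one whose addition preserves (1).
Whenever $\Pi G$ is added, add also $Gc$ for an unused parameter $c$; this
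preserves (1) by $(\Pi_+)$. The result satisfies (1) and (2). By
construction and weakening, if a sequent $\Gamma$ is not contained in $S$,
then $\Gamma\cup\Theta$ is derivable for all sufficiently large finite
$\Theta\subseteq S$. A failure of (3) would therefore contradict (1) by
(R1), and a failure of (4) would do so by Example~\ref{ex:basic}.
\end{proof}

Fix such an $S$. Write $A\apart B$ if $S$ contains $A\doteq B$ or
$B\doteq A$. This relation is irreflexive by (1). Call a set of terms
\emph{free} if no two of its members are related by $\apart$. By induction
on types we define $\D_\alpha$ and a relation $A\can a$, read ``$a$ is a
value of the closed term $A$''.
\begin{itemize}
\item At type $o$, let $A\can\true$ iff $A\notin S$, and $A\can\false$ iff
$\neg A\notin S$.
\item $\D_\iota$ consists of the maximal free sets of closed terms of type
$\iota$, and $A\can a$ iff $A\in a$.
\item For $g\colon\D_\alpha\to\D_\beta$, let $G\can g$ iff $GB\can g(b)$
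whenever $B\can b$. The set $\D_{\alpha\to\beta}$ consists of those $g$
that are values of some term.
\end{itemize}
Every element of every $\D_\alpha$ is a value of some term. At type $o$
this holds because $\Taut\can\true$ and $\neg\Taut\can\false$.

\begin{lem}\label{lem:values}
The following hold at every type.
\begin{enumerate}
\item[(a)] If $A$ and $B$ have a common value, then $A\apart B$ fails.
\item[(b)] Let $h$ be a parameter and $m\geq0$. Let $\mathcal N$ be a
nonempty set of closed terms $hA^1\cdots A^m$ such that, for each $j$, the
$j$-th arguments form a free set. Then the members of $\mathcal N$ have a
common value. In particular, every parameter has a value.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on the type. At a base type, $\mathcal N$ is free, by
$(\mathit{dec})$ if $m\geq1$ and by irreflexivity if $m=0$. At type
$\iota$, (a) holds by definition and (b) by Zorn's lemma.

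At type $o$, if $A\apart B$ then $S$ contains $\{\neg A,B\}$ or
$\{\neg B,A\}$ by $(\mathfrak b)$, which excludes a common value. If
$\mathcal N$ had no common value, there would be $A,B\in\mathcal N$ with
$\neg A,B\in S$. Then $A\apart B$ by $(\mathit{init}^{\doteq})$, although
$\mathcal N$ is free.

Now consider the type $\alpha\to\beta$. If $A\apart B$, then $Ac\apart Bc$
for some parameter $c$, by $(\mathfrak f)$ and Lemma~\ref{lem:max}(2). By
(b) at $\alpha$, $c$ has a value $b$. A common value $g$ of $A$ and $B$
would give the common value $g(b)$ of $Ac$ and $Bc$, contrary to (a) at
$\beta$. For (b), let $b\in\D_\alpha$. By (a) at $\alpha$, the set
$\{UB\mid U\in\mathcal N,\ B\can b\}$ satisfies the hypothesis of (b) at
$\beta$. Choose a common value $g(b)$ for it. Then $g$ is a common value
of $\mathcal N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:henkin}]
Given an underivable sequent, take $S$ and $\D$ as above. We build a
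Henkin model in which all members of $S$ are false.

\emph{Constants.} Interpret each parameter by one of its values. By
Lemma~\ref{lem:max}(3) for $(\neg)$, $(\lor_+)$ and $(\lor_-)$, negation
and disjunction are values of $\neg$ and $\lor$. For $\Pi$, let $G\can g$.
If $g$ is constantly $\true$, then $Gc\notin S$ for every parameter $c$,
so $\Pi G\notin S$. If $g(b)=\false$, choose $B\can b$; then
$\neg(GB)\notin S$, so $\neg\Pi G\notin S$ by $(\Pi_-)$. Thus universal
quantification is a value of $\Pi$.

\emph{Terms.} Let $\varphi$ be an assignment, and let $\sigma$ substitute
closed terms for variables so that $\sigma X\can\varphi(X)$ for all $X$.
Such a $\sigma$ exists for every $\varphi$. By induction on $A$, the
denotation $\E_\varphi(A)$ exists and $\sigma A\can\E_\varphi(A)$.
Variables, constants and applications are immediate. For $\lambda X.A$,
the induction hypothesis gives
$(\sigma(\lambda X.A))B\can\E_{\varphi,[b/X]}(A)$ whenever $B\can b$. So
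the function $b\mapsto\E_{\varphi,[b/X]}(A)$ is a value of
$\sigma(\lambda X.A)$, and hence lies in the domain. In particular, every
member of $S$ denotes $\false$.

\emph{Identity.} We show that the identity predicate on $\D_\iota$ is a
value of $\lambda X.\lambda Y.\,X\doteq Y$. Let $A\in a$ and $B\in b$. If
$a=b$, then $(A\doteq B)\notin S$, as required. Let $a\neq b$, and suppose
that $\neg(A\doteq B)\in S$. By maximality there are $U\in a$ and $V\in b$
with $U\apart V$. Since $a$ and $b$ are free, Lemma~\ref{lem:max}(4) shows
that $S$ contains
\[
\neg(U\doteq A),\quad\neg(A\doteq B),\quad\neg(B\doteq V),
\quad\text{and one of }U\doteq V,\ V\doteq U.
\]
This sequent is derivable. Indeed, introduce a parameter $p$ for the last
equation and instantiate the other three by $p$, respectively by
$\lambda X.\neg pX$; what remains is a propositional tautology. Hence
$\neg(A\doteq B)\notin S$, as required. Identity at $o$ is defined by
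$\Leftrightarrow$, and identity at $\alpha\to\beta$ is defined pointwise
from identity at $\beta$. So the domains contain all identity predicates.

This proves completeness. In a Henkin model $\doteq$ denotes identity, so
all rules, including cut, preserve validity. Cut is therefore admissible.
\end{proof}

\section{Conclusion}

The cut-simulation theorem depends on just two features of the calculus:
its rules tolerate additional context, and they are invariant under
permutations of parameters. Impredicativity enters only in showing that
particular sentences are cut-strong. Corollary~\ref{cor:main} also
sharpens the comparison between axioms and cut. Under the description
axiom, for example, $n$ cuts cost at most $2n+28$ extra steps, where the
earlier bound was $25n$. Up to an additive constant, every cut-strong
axiom simulates cut at a price of at most two extra steps per cut.

\end{document}
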